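\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Res}{Res}
\title{The irrationality exponents of $\Gamma(1/4)$ and $\Gamma(1/3)$\\[3pt]
\large A determinant proof with quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that $\Gamma(1/4)$ has irrationality exponent at most $20000$ and
that $\Gamma(1/3)$ has irrationality exponent at most $24000$. The same bounds
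hold for $\Gamma(3/4)$ and $\Gamma(2/3)$. The best earlier bounds were
$3.24\cdot10^{26}$ and $1.74\cdot10^{26}$. The expected exponent is two, and
we do not reach it. The proof takes place on the modular curve. A single
determinant combines Fourier coefficients of quasimodular forms with Taylor
coefficients at a point of complex multiplication. Its entries are rational,
and $\pi$ never has to be approximated. No transcendence criterion and no
measure of algebraic independence is used.
\end{abstract}
\tableofcontents

\section{The theorem and the structure of the proof}

The numbers studied here are $\Gamma(s)$ for $s\in\{1/4,3/4,1/3,2/3\}$. The
first is tied to the lemniscate period $\Omega=2\int_0^1(1-t^4)^{-1/2}dt$ by
\begin{equation}\label{eq:product}
 \Gamma(1/4)^4=8\pi\Omega^2 .
\end{equation}
The irrationality exponent $\mu(\xi)$ of an irrational real number $\xi$ is the
supremum of those $\nu$ for which $|\xi-p/q|<q^{-\nu}$ has infinitely many
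rational solutions.

\begin{theorem}\label{thm:main}
There is an integer $Q$ such that, for all integers $p$ and $q\ge Q$,
\begin{align*}
 |\Gamma(s)-p/q|&>q^{-20000} &&(s=1/4,\ 3/4),\\
 |\Gamma(s)-p/q|&>q^{-24000} &&(s=1/3,\ 2/3).
\end{align*}
In particular $\mu(\Gamma(1/4))\le20000$ and $\mu(\Gamma(1/3))\le24000$.
\end{theorem}

These numbers are transcendental by Chudnovsky's theorem on elliptic periods
\cite{chudbook}. Using Philippon's approximation measure \cite{philippon},
Bruiltet \cite{bruiltet} obtained $\mu(\Gamma(1/4))\le10^{143}$ and
$\mu(\Gamma(1/3))\le10^{151}$. Niedbala Giraudin \cite{giraudin} recently
refined that argument and lowered the bounds to $3.24\cdot10^{26}$ and
$1.74\cdot10^{26}$. Both papers give explicit thresholds for $q$; we have not
computed $Q$.

One expects $\mu(\Gamma(s))=2$. Separated-weight interpolation proves this
value for $\pi$ \cite{openai} and for $\Omega$ \cite{lemniscate}. That method
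uses the fact that the integer multiples of the number are periods of an
algebraic group. No such description is available for a product like
\eqref{eq:product}. Even for the powers $\Omega^k$ the known bound is
$O(k\log 2k)$ \cite{powers}. We have not been able to extend the exponent-two
theorem to products, and Theorem~\ref{thm:main} falls short of it.

\subsection{Why the modular curve helps}

At the point $\tau_0=2\ii$, quasimodular forms take their values in
$\Q[\Gamma(1/4)^4,1/\pi]$. The earlier proofs complete a rational approximation
to $\Gamma(1/4)$ by an algebraic approximation of large degree to a second
transcendental number. We sort the values by the power of $\pi$ instead. An
approximation to $\Gamma(1/4)$ then puts a vector of $N$ values close to a
rational subspace of dimension $R$, with $R$ much smaller than $N$.

Our determinant has rows of two kinds. The first are Fourier coefficients.
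They are integers of polynomial growth, so they bring no denominators and cost
little in size. The second are Taylor coefficients at $\tau_0$ of the $R$
solutions of a differential system whose initial values span the rational
subspace. One combination of these solutions is almost the quasimodular form
itself. The Fourier rows cancel the beginning of its expansion, and the
remainder is very small because $e^{2\pi\ii\tau_0}=e^{-4\pi}$. Although only one
Taylor row in $R$ benefits, this gain exceeds all the costs once $N/R$ is a
little more than ten.

\subsection{Organization and sources of the method}

Section~\ref{sec:module} sets up the differential system and computes the
special values. Section~\ref{sec:interpolation} produces a nonzero minor.
Sections~\ref{sec:arithmetic} and~\ref{sec:analytic} bound it from below and
from above, and Section~\ref{sec:parameters} compares the bounds.

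The use of integral Fourier expansions in transcendence proofs comes from
\cite{bdgp} and \cite{nesterenko}. Andr\'e \cite{andre} proved Chudnovsky's
theorem by combining modular expansions with hypergeometric functions.
Interpolation determinants are due to Laurent \cite{laurent}. The plan of
proving surjectivity and then estimating one minor twice follows
\cite{openai,lemniscate}. Our interpolation proof is Shidlovsky's Wronskian
argument at several points; compare \cite{bb,fischler}. The treatment of
denominators of products in Lemma~\ref{lem:padic} goes back to Chudnovsky.

\section{The differential module and its special values}\label{sec:module}

\subsection{Quasimodular forms}

For $\tau$ in the upper half-plane $\HH$, put $y=\operatorname{Im}\tau$,
$z=e^{2\pi\ii\tau}$ and $D=z\,d/dz$. Let $E_2,E_4,E_6$ be the Eisenstein series
with constant term one, and put
\[
 \Delta=\frac{E_4^3-E_6^2}{1728},\qquad J=\frac{E_4^3}{\Delta},\qquad
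 \phi=\frac{E_6}{E_4}.
\]
We use the standard facts about these functions in \cite{zagier}. Ramanujan's
equations
\[
 12DE_2=E_2^2-E_4,\qquad 3DE_4=E_2E_4-E_6,\qquad 2DE_6=E_2E_6-E_4^2
\]
give $DJ=-\phi J$. For even $w\ge0$ let $\M_w$ be the $\Q(J)$-vector space with
basis $e_a=\phi^{w/2-a}E_2^a$, $0\le a\le w$. The same equations give
\[
 -J\frac{de_a}{dJ}=\frac{w-a}{12}\,e_{a+1}
 +\Bigl(\frac w2-a\Bigr)\Bigl(\frac13-\frac{J}{2(J-1728)}\Bigr)e_a
 -\frac{aJ}{12(J-1728)}\,e_{a-1}.
\]
Thus $\M_w$ is stable under $d/dJ$. Its only possible singular points are
$0$, $1728$ and $\infty$.

Fix $\tau_0\in\HH$ with $J_0=J(\tau_0)\in\Z\setminus\{0,1728\}$, and put
$t=J-J_0$. A \emph{solution} of $\M_w$, or of a direct sum of such modules, is
a $\Q(J)$-linear map $\ell$ to meromorphic germs at $\tau_0$ that commutes with
$d/dJ$. The inclusion $\iota(f)=f$ is one example. The initial values
$\ell(e_a)(\tau_0)$ can be prescribed freely and determine $\ell$. If they are
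rational, then $\ell(e_a)\in\Q[[t]]$.

\begin{lemma}\label{lem:monodromy}
The solutions of $\M_w$ are spanned by the maps $f\mapsto f\circ\gamma$ with
$\gamma\in\mathrm{SL}_2(\Z)$. Their monodromy representation is irreducible.
\end{lemma}

\begin{proof}
If $\gamma$ has bottom row $(c,d)$, then
\[
 e_a\circ\gamma=\phi^{w/2-a}(c\tau+d)^{w-a}
 \Bigl((c\tau+d)E_2+\frac{6c}{\pi\ii}\Bigr)^a .
\]
At $\tau_0$ these $w+1$ expressions are a basis of the binary forms of degree
$w$ in $(c,d)$. Coprime pairs are Zariski dense in the plane, so the maps span
a space of dimension $w+1$. The group $\mathrm{SL}_2(\Z)$ acts on it by the
$w$th symmetric power of the standard representation.
\end{proof}

\subsection{The two points of complex multiplication}

Put $n=4$ if $s\in\{1/4,3/4\}$ and $n=6$ if $s\in\{1/3,2/3\}$. Write
$\rho=(1+\sqrt{-3})/2$.

\begin{lemma}\label{lem:values}
With $\tau_0$ and $\psi$ defined by the second and third columns below, the
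last three columns hold.
\[
\begin{array}{cccccc}
\toprule
n&\tau_0&\psi&J_0&\phi(\tau_0)&\psi(\tau_0)\\
\midrule
4&2\ii&21E_2-11\phi&66^3&
 \dfrac{63\,\Gamma(1/4)^4}{352\,\pi^3}&\dfrac{63}{2\pi}\\[10pt]
6&3\rho&253E_2-160\phi&-3\cdot160^3&
 \dfrac{253\,\Gamma(1/3)^6}{960\,\pi^4}&\dfrac{506}{\sqrt3\,\pi}\\[6pt]
\bottomrule
\end{array}
\]
\end{lemma}

\begin{proof}
We start from the classical values
\begin{align*}
 E_2(\ii)&=\frac3\pi,&E_4(\ii)&=\frac{3\Gamma(1/4)^8}{64\pi^6},&E_6(\ii)&=0,\\
 E_2(\rho)&=\frac{2\sqrt3}\pi,&E_4(\rho)&=0,&
 E_6(\rho)&=\frac{27\Gamma(1/3)^{18}}{512\pi^{12}}.
\end{align*}
The identities below lie in spaces of modular forms on $\Gamma_0(2)$ or
$\Gamma_0(3)$, and are verified on Fourier coefficients up to $z^2$.

For $X=2E_2(2\tau)-E_2(\tau)$ one has
\[
 E_6=X(4X^2-3E_4),\qquad 4E_4(2\tau)=5X^2-E_4,\qquad
 2E_6(2\tau)=X\bigl(3E_4(2\tau)-X^2\bigr).
\]
At $\tau=\ii$, where $X>0$, these give $X=3\Gamma(1/4)^4/(16\pi^3)$,
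$E_4(2\ii)=11X^2/12$ and $E_6(2\ii)=7X^3/8$. Also $E_2(2\ii)=X/2+3/(2\pi)$.

For $X=(3E_2(3\tau)-E_2(\tau))/2$ one has
\begin{gather*}
 27X^4=18X^2E_4+8XE_6+E_4^2,\\
 9E_4(3\tau)=10X^2-E_4,\qquad 27E_6(3\tau)=35X^3-7XE_4-E_6 .
\end{gather*}
At $\tau=\rho$, where $X>0$, these give $X=\Gamma(1/3)^6/(4\pi^4)$,
$E_4(3\rho)=10X^2/9$ and $E_6(3\rho)=253X^3/216$. Also
$E_2(3\rho)=2X/3+2/(\sqrt3\pi)$. The table follows.
\end{proof}

Put $b=n(1-s)$ and $\theta=(\phi^{n/2-b}\psi^b)(\tau_0)$. The table and the
reflection formula show, in each of the four cases, that
\begin{equation}\label{eq:theta}
 \theta\in\Q^\times\cdot\Gamma(s)^{-n}.
\end{equation}
We shall bound the irrationality exponent of $\theta$. With
$y_0=\operatorname{Im}\tau_0$, define
\begin{equation}\label{eq:constants}
 g=2\pi y_0,\qquad
 \kappa=\log\bigl(4\pi y_0|\Delta(\tau_0)|^{1/6}\bigr),\qquad
 \lambda=|J_0|^{2/3}|J_0-1728|^{1/2}.
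\end{equation}

\subsection{The solutions attached to a rational approximation}

Fix an integer $L\ge1$ and put
\[
 W=nL,\qquad \M=\bigoplus_{l=0}^L\M_{nl},\qquad
 N=\dim\M=\sum_{l=0}^L(nl+1),\qquad R=nL+1 .
\]
As a basis of $\M$ we take
\begin{equation}\label{eq:basis}
 f_{l,a}=\bigl(J(J-1728)\bigr)^{W}\phi^{nl/2-a}\psi^a
 \qquad(0\le l\le L,\ 0\le a\le nl).
\end{equation}
Since $J(J-1728)=E_4^3E_6^2/\Delta^2$, we have
\begin{equation}\label{eq:integral}
 \Delta^{2W}f_{l,a}\in\Z[E_2,E_4,E_6],
\end{equation}
and the constant term of this series is nonzero. By
Lemma~\ref{lem:monodromy}, $\ell(f_{l,a})$ is holomorphic on $\HH$ for every
solution $\ell$.

The basis satisfies $f_{l+1,a+b}(\tau_0)=\theta f_{l,a}(\tau_0)$. We therefore
group the pairs $(l,a)$ by the integer $i=a-bl$, which takes $R$ values. The
pairs with a given $i$ are $(l,i+bl)$ for $l_i\le l\le L$, where $l_i$ is the
least admissible $l$. One has $l_0=0$, and each of $1,\dots,L$ equals $l_i$ for
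exactly $n$ values of $i$.

For a nonzero rational number $r$, let $\ell_i$ be the solution with initial
values
\begin{equation}\label{eq:ell}
 \ell_i(f_{l,a})(\tau_0)=
 \begin{cases}r^{\,l-l_i}&\text{if }a-bl=i,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $|r-\theta|\le1$, then
\begin{equation}\label{eq:near}
 \sum_i f_{l_i,\,i+bl_i}(\tau_0)\,\ell_i=\iota+\varepsilon,
\end{equation}
where $\varepsilon$ is a solution with initial values $O(|r-\theta|)$. The
coefficient of $\ell_0$ here is the nonzero constant $f_{0,0}(\tau_0)$.
Throughout, implied constants are independent of $r$ and of the large parameter
$K$ introduced next.

\section{Interpolation at the cusp and at the special point}
\label{sec:interpolation}

Let $K,S,T$ be positive integers. We form a rational matrix whose $NK$ columns
are indexed by the functions
\[
 F=J^jf_{l,a}\qquad(0\le j<K).
\]
By \eqref{eq:integral}, $\widetilde F=\Delta^{K+2W}F$ belongs to $z\Z[[z]]$.
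The matrix has $T$ \emph{Fourier rows} and $RS$ \emph{Taylor rows}. Their
entries in column $F$ are, respectively, the coefficients
\begin{equation}\label{eq:rows}
 [z^m]\widetilde F\quad(1\le m\le T),\qquad
 [t^m]\ell_i(F)\quad(0\le m<S,\ \text{all }i).
\end{equation}

\begin{proposition}\label{prop:interpolation}
There is an integer $C$, depending only on $s$ and $L$, with the following
property. If
\[
 K\ge C,\qquad 2S\le(L+1)K,\qquad T+RS\le NK-C,
\]
then the rows \eqref{eq:rows} are linearly independent for every $r\ne0$.
\end{proposition}

\begin{proof}
In this proof $O(1)$ depends only on $s$ and $L$. Suppose there is a nontrivial
relation
\[
 \sum_mc_m[z^m]\widetilde F+\sum_{i,m}c_{i,m}[t^m]\ell_i(F)=0
 \qquad\text{for all columns }F .
\]
Put
\[
 h=\frac{\Delta^{K+2W}}{DJ}\sum_mc_mz^{-m},\qquad
 h_i=\sum_mc_{i,m}t^{-m-1}.
\]
We regard Laurent series in $z$ as Laurent series in $1/J$. Since
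$dJ=DJ\cdot dz/z$, the relation reads
\begin{equation}\label{eq:residue}
 \Res_\infty hF\,dJ+\Res_{J_0}\sum_ih_i\ell_i(F)\,dJ=0 .
\end{equation}

\emph{A rational linear form.} For each basis element $f=f_{l,a}$, let
$G(f)\in\C(J)$ be the polynomial part of $hf$ at $\infty$ plus the polar part of
$\sum_ih_i\ell_i(f)$ at $J_0$. This defines an element $G$ of the dual $\M^\vee$
of $\M\otimes\C(J)$. Apply the residue theorem to $J^jG(f)\,dJ$ and use
\eqref{eq:residue}. This gives $\Res_\infty J^j(G(f)-hf)\,dJ=0$ for $0\le j<K$.
As $G(f)-hf$ vanishes at $\infty$, we obtain, coordinate by coordinate,
\begin{equation}\label{eq:G}
 G=h\iota+O(J^{-K-1})\ \text{ at }\infty,\qquad
 G-\sum_ih_i\ell_i\ \text{ is holomorphic at }J_0 .
\end{equation}
If $h\ne0$, the order of each $hf$ at $\infty$ lies between $K+1-T$ and $K$.
Then every coordinate of $G$ is nonzero. If $h=0$, some $h_i$ is nonzero, and
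$G\ne0$ because the initial vectors of the $\ell_i$ are independent.

\emph{Its Wronskian.} Let $\nabla$ be the dual connection,
$(\nabla G)(f)=\frac d{dJ}G(f)-G(df/dJ)$. It annihilates all solutions. The
modules $\M_{nl}$ have irreducible monodromy and distinct dimensions. Hence the
submodule spanned by $G,\nabla G,\dots$ is
$\bigoplus_{l\in\Lambda}\M_{nl}^\vee$ for a nonempty set
$\Lambda\subseteq\{0,\dots,L\}$. Let $N_\Lambda$ be its dimension. Then
\[
 \mathcal W=\det\bigl((\nabla^kG)(f_{l,a})\bigr)_{0\le k<N_\Lambda;\
 l\in\Lambda,\ 0\le a\le nl}
\]
is a nonzero rational function of $J$. It has poles of order $O(1)$ at $0$ and
$1728$, and no other finite pole except possibly $J_0$.

Let $R_\Lambda$ be the number of indices $i$ with
$\{l_i,\dots,L\}\subseteq\Lambda$. Expand $G$ at $J_0$ as a Laurent series in
$t$ whose coefficients are solutions. By \eqref{eq:G}, the polar coefficients
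are combinations of the $\ell_i$. They vanish on $\M_{nl}$ for $l\notin\Lambda$.
The initial vectors \eqref{eq:ell} have disjoint supports and $r\ne0$, so only
the $R_\Lambda$ indices just counted occur. Complete these $\ell_i$ to a basis of
the solutions of $\bigoplus_{l\in\Lambda}\M_{nl}$. In this basis $R_\Lambda$
coordinates of $G$ have poles of order at most $S$, the others are holomorphic,
and $\nabla$ acts as $d/dt$. Hence $\mathcal W$ has a pole of order at most
$R_\Lambda S+O(1)$ at $J_0$. Counting zeros and poles gives
\begin{equation}\label{eq:order}
 \operatorname{ord}_\infty\mathcal W\le R_\Lambda S+O(1).
\end{equation}

\emph{The contradiction.} By \eqref{eq:G}, for $k<N$ we have
$\nabla^kG=h^{(k)}\iota+O(J^{-K+O(1)})$ at $\infty$. The main terms are
proportional, so at most one of them enters any term of the multilinear
expansion of $\mathcal W$. If $\Lambda=\{0,\dots,L\}$, it follows that
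\[
 \operatorname{ord}_\infty\mathcal W\ge(K-T)+(N-1)K-O(1)\ge RS+C-O(1).
\]
This contradicts \eqref{eq:order} for large $C$.

Otherwise some coordinate of $G$ vanishes. Then $h=0$ and
$\operatorname{ord}_\infty\mathcal W\ge N_\Lambda K-O(1)$. Let $l'$ be the
largest index outside $\Lambda$. Then $R_\Lambda=n(L-l')$ and
\[
 \sum_{l'<l\le L}(nl+1)=R_\Lambda\frac{L+l'+1}2+(L-l').
\]
Since also $N_\Lambda\ge1$, we get $N_\Lambda\ge R_\Lambda(L+1)/2+1$. Therefore
$N_\Lambda K-R_\Lambda S\ge K\ge C$, which again contradicts \eqref{eq:order}.
\end{proof}

From now on fix a positive integer $\beta\le(L+1)/2$ such that
$\alpha=N-R\beta\ge2$. For large $K$ put
\begin{equation}\label{eq:ST}
 S=\beta K,\qquad T=\alpha K-C .
\end{equation}
By Proposition~\ref{prop:interpolation} there is a nonzero minor $\DD\in\Q$
that uses all the rows. We keep its columns fixed in the next two sections.

\section{The arithmetic lower bound}\label{sec:arithmetic}

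\subsection{Denominators of the solutions}

Put $\delta_m=\prod_{k=1}^W\lcm(1,\dots,\lfloor m/k\rfloor)$, with an empty
least common multiple equal to one. The prime number theorem gives
\begin{equation}\label{eq:pnt}
 \log\delta_m=mH_W+o(m),\qquad H_W=1+\tfrac12+\dots+\tfrac1W .
\end{equation}
The parameter $t$ is inefficient at the primes dividing $J_0(J_0-1728)$. We
therefore use a different parameter at each prime.

\begin{lemma}\label{lem:padic}
For each prime $p$ there are a finite extension of $\Q_p$ with ring of integers
$\OO$, a series $t(u)=\lambda_pu+\cdots\in\OO[[u]]$, and a constant $C_p\ge1$
with the following properties. First,
\[
 |\lambda_p|_p=|J_0|_p^{2/3}\,|J_0-1728|_p^{1/2}.
\]
Second, after the substitution $t=t(u)$, every solution $\ell$ with rational
initial values satisfies
\[
 \bigl|[u^m]\ell(f_{l,a})\bigr|_p\le
 C_p\,|\delta_m|_p^{-1}\max_{a'}|\ell(f_{l,a'})(\tau_0)|_p .
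\]
Third, $C_p=1$ for all but finitely many $p$.
\end{lemma}

\begin{proof}
Because $J_0$ is an integer, for a suitable $\OO$ there is an elliptic curve
over $\OO$ with invariant $J_0$ and a full level structure of level $3$ or $4$,
prime to $p$. The corresponding modular curve is smooth. Its completion along
this section is $\operatorname{Spf}\OO[[u]]$. Over $\OO[[u]]$ choose a
Weierstrass equation for the universal curve, with the usual quantities
$x,b_2,c_4,c_6$ and invariant differential $\omega$. Its discriminant is a unit,
so $t=J-J_0\in u\OO[[u]]$. Let $\mathcal H$ be its first de Rham cohomology,
which is free on $\omega$ and $x\omega$. Let $\nabla_u$ be the Gauss--Manin
connection. We use three standard facts.
\begin{enumerate}
\item The Kodaira--Spencer map is an isomorphism. Thus $\omega,\nabla_u\omega$
is a basis of $\mathcal H$, and the identity $DJ=-E_4^2E_6/\Delta$ says that
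$dJ/du$ is a unit times $c_4^2c_6$. See \cite[\S10.13]{km} and
\cite[A1.3]{katz}.
\item Let $f$ be a meromorphic modular form of weight $w-2a$. Sending $fE_2^a$
to $f\,\omega^{w-a}\eta^a$, where $\eta=(12x+b_2)\omega$ and $f$ is evaluated on
the curve with its differential, identifies $\M_w$ and its derivation with
$\operatorname{Sym}^w\mathcal H$ and its connection. Indeed, on the Tate curve
the normalized periods of $\omega$ and $\eta$ along the vanishing cycle are $1$
and $E_2$. See \cite[A1.2--A1.4]{katz}.
\item The horizontal sections of $\mathcal H$ converge for $|u|_p<1$, because
$\mathcal H$ comes from an $F$-crystal on the deformation space
\cite[Proposition~3.1]{dwork}.
\end{enumerate}
The first fact gives $|\lambda_p|_p$, since $|c_4|_p^3=|J_0|_p$ and
$|c_6|_p^2=|J_0-1728|_p$ at $u=0$.

In the basis $\omega,\nabla_u\omega$ the connection is a monic second-order
equation over $\OO[[u]]$ whose solutions converge in the open unit disc. The
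Dwork--Robba theorem \cite{dworkrobba} states that a solution $\sum a_mu^m$ of
such an equation satisfies
\[
 |a_m|_p\le|\lcm(1,\dots,m)|_p^{-1}\max(|a_0|_p,|a_1|_p).
\]
The coefficient $(m+1)a_{m+1}$ of the derivative obeys the same bound. So the
entries of the fundamental matrix that equals the identity at $u=0$ have $m$th
coefficient bounded by $|\lcm(1,\dots,m)|_p^{-1}$. If at most $W$ nonnegative
integers have sum $m$, the $k$th largest is at most $m/k$. Hence the entries of
the symmetric powers of degree at most $W$ of this matrix have $m$th coefficient
bounded by $|\delta_m|_p^{-1}$.

By \eqref{eq:integral}, the $f_{l,a}$ are sections of
$\operatorname{Sym}^{nl}\mathcal H$ over $\OO[[u]]$. At $u=0$ their matrix on
the monomials in $\omega,x\omega$ is triangular. Its diagonal entries are
nonzero, and they are units when $p\nmid6\cdot21\cdot253\,J_0(J_0-1728)$. Take
for $C_p$ the largest absolute value of an entry of the inverses of these
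matrices. The bound follows, since $\delta_m$ divides $\delta_{m+1}$.
\end{proof}

\subsection{The lower bound for the minor}

Fix an integer $l_*$ with $0\le l_*\le L$ and put
\begin{equation}\label{eq:A}
 A=R\beta l_*+\sum_{l_*<l\le L}(l-l_*)(nl+1)-\beta\,\frac{nL(L+1)}2 .
\end{equation}

\begin{proposition}\label{prop:lower}
If $v$ is a positive integer with $vr\in\Z$, then
\[
 \log|\DD|+\frac{RS(S-1)}2\log\lambda\ \ge\
 -AK\log v-\frac{R\beta^2}2H_WK^2-o(K^2).
\]
\end{proposition}

\begin{proof}
Fix a prime $p$ and replace the coefficients of $t^m$ in the Taylor rows by
those of $u^m$. For each $i$ this is a triangular row operation with diagonal
entries $\lambda_p^m$. So $\DD$ is multiplied by $\lambda_p^{RS(S-1)/2}$.

The Fourier rows are integral, and $J^j\in\OO[[u]]$. By Lemma~\ref{lem:padic},
the entry in Taylor row $(i,m)$ and column $J^jf_{l,a}$ vanishes if $l<l_i$.
Otherwise it has absolute value at most
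$C_p|\delta_m|_p^{-1}|v|_p^{-(l-l_i)}$.

A term in the expansion of the determinant assigns distinct columns to the $RS$
Taylor rows. There are $K(nl+1)$ columns with a given $l$. The inequality
$l\le l_*+\max(0,l-l_*)$ and the identity $\sum_il_i=nL(L+1)/2$ therefore show
that the exponents $l-l_i$ in one term have sum at most $AK$. Hence
\[
 |\DD|_p\,|\lambda_p|_p^{RS(S-1)/2}\le
 C_p^{RS}\,|v|_p^{-AK}\prod_{m<S}|\delta_m|_p^{-R}.
\]
Multiply over all primes. We have $\prod_p|\DD|_p=|\DD|^{-1}$,
$\prod_p|\lambda_p|_p=\lambda^{-1}$ and $\prod_pC_p<\infty$. Now apply
\eqref{eq:pnt}.
\end{proof}

\section{An analytic bound for the same minor}\label{sec:analytic}

\subsection{The size of the columns}

For $0\le j<K$ put $\sigma=1-j/K$ and define $M_j>1$ by
\[
 \frac{\log M_j}K=6\log\frac{12}\sigma-6+0.11\,\sigma+1.34\,(1-\sigma).
\]
The integral of the right side over $0<\sigma\le1$ is $6\log12+0.725<15.64$.
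Thus
\begin{equation}\label{eq:columns}
 \sum_{j<K}\log M_j\le15.64\,K^2\qquad\text{for large }K .
\end{equation}

\begin{lemma}\label{lem:growth}
Let $c>0$ be fixed. For each column $F=J^jf_{l,a}$ and all $\tau$ with $y\ge c$,
\[
 |\widetilde F(\tau)|\ll M_j(4\pi y)^{-6K}.
\]
If $\ell$ is a solution whose initial values have modulus at most one, the same
bound holds for $\Delta^{K+2W}\ell(F)$ on any fixed compact subset of $\HH$.
\end{lemma}

\begin{proof}
The factor $\Delta^{2W}f_{l,a}$ is bounded for $y\ge c$, and
$\Delta^{2W}\ell(f_{l,a})$ is bounded on compact sets. It remains to show that
\[
 (4\pi y)^{6K}\,|\Delta^{K-j}E_4^{3j}|\le M_j .
\]
The left side is invariant under $\mathrm{SL}_2(\Z)$, so we may work in the
standard fundamental domain. There $|z|\le e^{-\pi\sqrt3}<0.004334$, and the
product expansion of $\Delta$ gives $|\Delta|\le e^{0.11}|z|$.

We also have $|E_4|<1.56<e^{1.34/3}$ there. If $|\operatorname{Re}\tau|\le1/4$,
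then $y\ge\sqrt{15}/4$ and $|z|<0.00228$, so $|E_4|<1+0.548+0.012$. Otherwise
$\operatorname{Re}z\le0$, so $|1+240z|<1.45$, and the remaining terms contribute
less than $0.05$.

Finally, the maximum of $(4\pi y)^6e^{-2\pi\sigma y}$ over $y>0$ is
$(12/\sigma)^6e^{-6}$.
\end{proof}

\subsection{The gain from the approximation}

Fix a real number $U$ with
\begin{equation}\label{eq:U}
 0<U\le0.998\,g\alpha-6\log(eg\alpha/6)-6.2\,\beta .
\end{equation}

\begin{proposition}\label{prop:upper}
If $|r-\theta|\le e^{-UK}$, then
\[
 \log|\DD|+\frac{RS(S-1)}2\log\lambda\ \le\ (B_0-U\beta)K^2+o(K^2),
\]
where
\[
 B_0=15.64N+6\alpha\log\frac\alpha{12}
 +6R\beta\Bigl(\log\frac54-\kappa\Bigr)
 +\frac{R\beta^2}2\Bigl(\frac12\log5-\kappa\Bigr).
\]
\end{proposition}

\begin{proof}
We bound each entry by $M_j$ times a quantity that depends only on the row.

\emph{Fourier rows.} Integrate along the horizontal line $y=3K/(\pi m)$. For
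$m\le T$ this height is at least $3/(\pi\alpha)$, so Lemma~\ref{lem:growth}
gives
\begin{equation}\label{eq:fourier}
 |[z^m]\widetilde F|\ll M_j\Bigl(\frac{em}{12K}\Bigr)^{6K}.
\end{equation}
By Stirling's formula, the logarithms of these row factors have sum
$6\alpha\log(\alpha/12)K^2+o(K^2)$.

\emph{Taylor rows.} Put $\zeta=(\tau-\tau_0)/(\tau-\overline{\tau_0})$. Then
\[
 y=y_0\frac{1-|\zeta|^2}{|1-\zeta|^2},\qquad
 \Bigl|\frac{dJ}{d\zeta}(0)\Bigr|
 =4\pi y_0\Bigl|\frac{E_4^2E_6}\Delta(\tau_0)\Bigr|=e^\kappa\lambda .
\]
Replace the Taylor rows by
\[
 [\zeta^m]\bigl((1-\zeta)^{-12K}\Delta^{K+2W}\ell_i(F)\bigr)\qquad(0\le m<S).
\]
This is a triangular operation. The new determinant $\DD'$ satisfies
\begin{equation}\label{eq:transport}
 |\DD'|=|\DD|\;|\Delta(\tau_0)|^{(K+2W)RS}\,(e^\kappa\lambda)^{RS(S-1)/2}.
\end{equation}
The initial values of the $\ell_i$ are bounded, since $|r|\le|\theta|+1$. By
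Lemma~\ref{lem:growth} and Cauchy's inequality on $|\zeta|=1/\sqrt5$, the new
entries are
\begin{equation}\label{eq:taylor}
 \ll M_j\,(4\pi y_0)^{-6K}(5/4)^{6K}5^{m/2}.
\end{equation}

\emph{The rows with $i=0$.} By \eqref{eq:near} we may replace $\ell_0$ by
$\iota+\varepsilon$ in these $S$ rows. This multiplies $\DD'$ by
$f_{0,0}(\tau_0)^S$, whose logarithm is $O(K)$. The contribution of
$\varepsilon$ to an entry is bounded by $e^{-UK}$ times \eqref{eq:taylor}.

The contribution of $\iota$ is $[\zeta^m]((1-\zeta)^{-12K}\widetilde F)$. For
each $k\le T$, subtract $[\zeta^m]((1-\zeta)^{-12K}z^k)$ times the $k$th Fourier
row. The determinant is unchanged, and $\widetilde F$ is replaced by its tail
$\sum_{k>T}([z^k]\widetilde F)z^k$. Estimate the coefficients of the tail on the
line $y=3K/(\pi T)$, which lies below $y=1/2$ for large $K$. Summing a geometric
series shows that for $y\ge1$ the tail is
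\[
 \ll M_j\Bigl(\frac{eT}{12K}\Bigr)^{6K}e^{-2\pi Ty}.
\]
On the circle $|\zeta|=1/1000$ we have $y\ge0.998\,y_0>1$ and
$|1-\zeta|^{-2}\le5/4$. The contribution of the tail to the entry is therefore
\[
 \ll M_j\Bigl(\frac{e\alpha}{12}\Bigr)^{6K}(5/4)^{6K}
 e^{-0.998\,g\alpha K}\,1000^m .
\]
Now $4\pi y_0=2g$, $m<\beta K$ and $\log(1000/\sqrt5)<6.2$. By \eqref{eq:U},
this contribution is also bounded by $e^{-UK}$ times \eqref{eq:taylor}.

\emph{The determinant.} Expand the resulting determinant. The number of terms
and the implied constants together contribute $e^{O(K\log K)}$. Each $j$ occurs
in at most $N$ columns and $M_j>1$. By \eqref{eq:columns}, the column factors
contribute at most $\exp(15.64NK^2)$. The rows contribute the factors in
\eqref{eq:fourier} and \eqref{eq:taylor}, together with $e^{-UKS}$ from the rows
with $i=0$. Divide by the factor in \eqref{eq:transport} and use
$(4\pi y_0)^6|\Delta(\tau_0)|=e^{6\kappa}$. This gives the stated bound.
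\end{proof}

\section{Parameter selection and the irrationality exponents}
\label{sec:parameters}

\subsection{Comparison of the two bounds}

Put
\begin{equation}\label{eq:B}
 B=15.64N+6\alpha\log\frac\alpha{12}
 +6R\beta\Bigl(\log\frac54-\kappa\Bigr)
 +\frac{R\beta^2}2\Bigl(H_W+\frac12\log5-\kappa\Bigr),
\end{equation}
so that $B=B_0+R\beta^2H_W/2$.

\begin{theorem}\label{thm:criterion}
Suppose that $U\beta>B$, and let $\nu>0$ satisfy $\nu>UA/(U\beta-B)$. Then
$|\theta-k/v|>v^{-\nu}$ for all integers $k$ and all sufficiently large
integers $v$.
\end{theorem}

\begin{proof}
Suppose that $r=k/v$ satisfies $|\theta-r|\le v^{-\nu}$ for arbitrarily large
$v$. Since $\theta\ne0$, we have $r\ne0$ for large $v$. Take
$K=\lfloor(\nu/U)\log v\rfloor$. Then $|r-\theta|\le e^{-UK}$ and
$\log v=UK/\nu+O(1)$. Propositions~\ref{prop:lower} and~\ref{prop:upper} apply
to the same nonzero minor and give
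\[
 U\beta-B\le UA/\nu+o(1).
\]
This is false for large $K$.
\end{proof}

\subsection{The numerical values}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose $L$, $\beta$, $l_*$ and $U$ as in the first line of the table. The
other lines follow from \eqref{eq:constants}, \eqref{eq:A}, \eqref{eq:U} and
\eqref{eq:B}, using $\log(5/4)<0.2232$ and $\frac12\log5<0.805$.
\[
\begin{array}{lcc}
\toprule
 &n=4&n=6\\
\midrule
(L,\beta,l_*,U)&(28,\,8,\,19,\,9290)&(21,\,6,\,15,\,10430)\\
(N,R,\alpha,W)&(1653,\,113,\,749,\,112)&(1408,\,127,\,646,\,126)\\
A&17176+4605-12992=8789&11430+2457-8316=5571\\
g&4\pi&3\sqrt3\,\pi\\
\kappa&>1.129&>0.765\\
H_W&<5.301&<5.418\\
\log(\alpha/12)&<4.134&<3.986\\
\text{right side of \eqref{eq:U}}&>9293&>10436\\
\midrule
\text{first term of }B&<25853&<22022\\
\text{second term of }B&<18579&<15450\\
\text{third term of }B&<-4913&<-2477\\
\text{fourth term of }B&<17997&<12478\\
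\midrule
B&<57520&<47480\\
U\beta&74320&62580\\
UA/(U\beta-B)&<4861&<3849\\
\bottomrule
\end{array}
\]
The conditions $\beta\le(L+1)/2$ and $\alpha\ge2$ hold in both cases. Thus
Theorem~\ref{thm:criterion} applies with $\nu=4861$ when $n=4$, and with
$\nu=3849$ when $n=6$.

By \eqref{eq:theta} we can write $\theta=(c/c')\Gamma(s)^{-n}$ with nonzero
integers $c,c'$ and $c'>0$. It suffices to consider fractions with
$|\Gamma(s)-p/q|\le\Gamma(s)/2$. For these $p\asymp q$, and
$r=cq^n/(c'p^n)$ has denominator $v=c'p^n\asymp q^n$. For large $q$,
Theorem~\ref{thm:criterion} gives
\[
 |\Gamma(s)-p/q|\gg|\theta-r|>v^{-\nu}\gg q^{-n\nu}.
\]
Finally $4\cdot4861<20000$ and $6\cdot3849<24000$. The fractions were not
assumed to be reduced, so the inequalities also imply that each $\Gamma(s)$ is
irrational.
\end{proof}

\end{document}
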